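\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\H{\mathcal H}
\def\X{\mathcal X}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\p{\partial}
\def\f{\frac}
\def\Om{\Omega}
\def\La{\Lambda}
\def\one{\mathbf 1}
\def\pf{\noindent{\bf Proof.} }
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\title{Ground States of a Transversely Confined Polaron Gas:\\ Crystallization, Uniqueness and an Explicit Limiting Profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

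\begin{document}
\maketitle

\begin{abstract}
We consider a gas of spin-polarized polarons in $\R^3$, held by a harmonic trap of strength $\Om$ in two directions and free in the third. The energy is the Pekar--Tomasevich functional at neutral repulsion in Hartree--Fock theory, with the unscreened Coulomb kernel. For one particle it is the confined Pekar functional of Wu and Zhang. We prove that the gas crystallizes in a strong trap. For every rescaled chemical potential above the energy of one polaron, and every sufficiently large but finite $\Om$, all thermodynamic limits of ground states are translates of a single state. This state is exactly periodic, carries one electron per period, and is an insulator. As $\Om\to+\infty$, its density converges to a sum of equally spaced copies of the one-polaron density, and we find the limiting spacing and energy per particle in closed form. Every ratio of the spacing to the size of a polaron occurs, so the result covers strongly overlapping polarons as well as dilute ones.
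\end{abstract}

\section{Introduction}
An electron in a polar crystal deforms the lattice and can be trapped by its own deformation. Pekar's functional describes this effect when the lattice is treated classically. Wu and Zhang \cite{WZ} recently analyzed it for a quantum wire, modelled by the potential $\Om|x_\perp|^2$, where $x=(x_\perp,x_3)\in\R^2\times\R$. For large $\Om$ they proved that the positive minimizer is unique up to translations along the wire, with energy $2\sqrt\Om-(\f1{192}+o(1))(\ln\Om)^2$. After rescaling, it converges to a transverse Gaussian times a one-dimensional soliton. The mechanism is familiar from strong magnetic fields \cite{LSY,BD,FG}: in a thin wire the Coulomb kernel acts like a delta function with a logarithmically large coefficient.

We ask the same two questions, uniqueness and shape, for a wire filled with electrons at positive density. Fr\"ohlich \cite{Fr} and Peierls \cite{Pe} predicted that a one-dimensional electron gas coupled to a lattice becomes a periodic insulator, and Overhauser \cite{Ov} predicted charge density waves in Hartree--Fock theory with a deformable background. Their arguments show that the uniform state is unstable. To show that the ground state is periodic is an instance of the crystallization conjecture \cite{BL}.

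For $N$ spin-polarized electrons with antisymmetric wave function $\Psi$ and density $\rho_\Psi$, the Pekar--Tomasevich energy is
\[
\Big\langle\Psi,\Big(\sum_{j}(-\Delta_j+\Om|x_{j,\perp}|^2)+\sum_{i<j}\f{U}{|x_i-x_j|}\Big)\Psi\Big\rangle-\f12\iint\f{\rho_\Psi(x)\rho_\Psi(x')}{|x-x'|}\,dxdx'.
\]
Large systems collapse if $U<1$ \cite{GM}. If $U>1$, an infinite wire at positive density needs a compensating background. We take the neutral value $U=1$ (see \cite{BFL}), which corresponds to a very large static dielectric constant, and we restrict $\Psi$ to Slater determinants. The two direct terms then cancel. In terms of the one-particle density matrix $\gamma$, the energy is
\begin{equation}\label{HF}
\mathcal E_\Om(\gamma)=\Tr(-\Delta+\Om|x_\perp|^2)\gamma-\f12\iint_{\R^3\times\R^3}\f{|\gamma(x,x')|^2}{|x-x'|}\,dxdx'.
\end{equation}
This is also the Hartree--Fock energy of Overhauser's deformable jellium in the trap. For $\gamma=|u\rangle\langle u|$ it is the functional of \cite{WZ}.

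Crystallization is known for only a few quantum models. Kennedy and Lieb \cite{KL} proved it for a Peierls chain at half filling, and periodic critical points at other rational fillings were constructed in \cite{BGM}. Jansen and Jung \cite{JJ} treated the one-dimensional jellium with pair potential $-|x|$. For the Hartree--Fock electron gas, the energy gained by breaking translation invariance is estimated in \cite{GHL}. For the fermionic nonlinear Schr\"odinger equation on the line, periodicity was posed as an open problem in \cite{GLN}. The closest earlier work is the exact solution of the integrable one-dimensional Peierls--Fr\"ohlich problem by Belokolos \cite{Bel} and by Brazovskii, Gordyunin and Kirova \cite{BGK}, who found that the optimal periodic potential has one gap; see also \cite{FGL}. To our knowledge, exact periodicity of ground states has not been proved for a Hartree--Fock functional with the three-dimensional Coulomb kernel and a continuous translation symmetry.

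We state the results in the variables
\[
y=\Om^{1/4}x_\perp,\qquad s=\lambda x_3,\qquad\text{where}\quad\lambda=\tfrac14\ln\Om,\quad\eta=\lambda\Om^{-1/4},
\]
and from now on $x=(y,s)$. Set
\[
h=-\p_s^2+\eta^{-2}(-\Delta_y+|y|^2-2),\qquad W(x)=\f1{\lambda|x|_\eta},\qquad|x|_\eta=\sqrt{s^2+\eta^2|y|^2}.
\]
After this change of variables, $\lambda^{-2}\big(\mathcal E_\Om(\gamma)-(2\sqrt\Om+\lambda^2\mu)\Tr\gamma\big)$ becomes
\begin{equation}\label{F}
\F_\Om(\gamma)=\Tr(h-\mu)\gamma-\tfrac12D(\gamma),\qquad D(\gamma)=\iint W(x-x')|\gamma(x,x')|^2\,dxdx'.
\end{equation}
Here $\mu$ is the rescaled chemical potential. In these units one polaron has energy $-\f1{12}+o(1)$. For a bounded open interval $I$, let
\begin{equation}\label{inf}
E_\Om(I)=\inf\big\{\F_\Om(\gamma):\ 0\le\gamma\le1,\ \gamma=\one_I(s)\gamma\one_I(s),\ \Tr(h+1)\gamma<\infty\big\}.
\end{equation}
Minimizers exist and are projections (Lemma \ref{min}), so they come from Slater determinants. A \emph{bulk state} is a weak operator limit of minimizers of $E_\Om(I_k)$, where the endpoints of $I_k$ tend to $-\infty$ and $+\infty$. The set $\G_\Om$ of bulk states is nonempty and invariant under translations in $s$. We write $K_w$ for the operator with kernel $W(x-x')w(x,x')$, and $H_\gamma=h-K_\gamma$ for the mean-field operator.

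Our main result is the following.

\begin{Theorem}\label{main}
Let $\mu>-\f1{12}$. There exist $\Om_1,d_0>0$ such that for every $\Om>\Om_1$ there are a projection $\gamma_\Om$ and a number $\ell_\Om>0$ with these properties.
\begin{enumerate}
\item[(i)] The bulk states are exactly the translates of $\gamma_\Om$ in the $s$-direction.
\item[(ii)] $\gamma_\Om$ is periodic in $s$ with minimal period $\ell_\Om$, and $\int_{\R^2\times(0,\ell_\Om)}\gamma_\Om(x,x)\,dx=1$.
\item[(iii)] $\gamma_\Om=\one(H_{\gamma_\Om}<\mu)$ and $\dist(\mu,\spec H_{\gamma_\Om})\ge d_0$.
\end{enumerate}
\end{Theorem}

The thermodynamic limit is taken at fixed $\Om$, where the model is three-dimensional and nonlocal, and no periodicity is imposed on the competitors. The theorem therefore excludes isolated defects, slow modulations of the spacing, and the coexistence of two crystals. It concerns Hartree--Fock theory at $U=1$. We make no claim about correlated wave functions or about $U>1$.

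We next describe the crystal. For $\ell>0$ define
\begin{equation}\label{nl}
n_\ell(s)=\sum_{j\in\Z}\f1{4\cosh^2\f{s-j\ell}2},\qquad c(\ell)=-\f1{12}+\sum_{j\ge1}\f1{2\sinh^2\f{j\ell}2},\qquad\mu(\ell)=c(\ell)-\ell c'(\ell).
\end{equation}
Since $c''>0$, the function $\mu(\ell)$ decreases from $+\infty$ to $-\f1{12}$, with $\mu'=-\ell c''<0$.

\begin{Theorem}\label{profile}
Let $\mu=\mu(\ell)$. As $\Om\to+\infty$ we have $\ell_\Om\to\ell$ and, after a translation of $\gamma_\Om$,
\[
\gamma_\Om(x,x)\to\pi^{-1}e^{-|y|^2}n_\ell(s)\quad\text{in }L^1(\R^2\times(-R,R))\text{ for every }R>0.
\]
If $\gamma_I$ is a minimizer of \eqref{inf} and $\Om>\Om_1$, then $\Tr\gamma_I/|I|\to1/\ell_\Om$ as $|I|\to\infty$. Its energy \eqref{HF} per particle has a limit, which equals
\[
2\sqrt\Om+\f{c(\ell)+o(1)}{16}(\ln\Om)^2\quad\text{as }\Om\to+\infty.
\]
\end{Theorem}

Thus the limiting density is the sum of the one-polaron densities of \cite{WZ}, however much they overlap. Letting $\ell\to\infty$ recovers the coefficient $-\f1{192}$, while $c(\ell)\sim\pi^2/(3\ell^2)$ as $\ell\to0$ is the energy of the free Fermi gas.

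The formal limit of \eqref{F} is the Peierls--Fr\"ohlich functional $\Tr(-\p_s^2-\mu)g-\int g(s,s)^2ds$. Its periodic minimizer from \cite{Bel,BGK} corresponds to the Lam\'e potential $-2n_\ell$; the expansion of this potential in solitons is classical \cite{To}. Knowing the minimal energy per length is not enough for our purpose, because a defect costs no energy per length. We write the \emph{total} excess energy of a periodic potential as a sum of nonnegative spectral terms, in the spirit of the sum rules of Killip and Simon \cite{KS}, and deduce a stability statement that is uniform in the period. A cut-and-paste argument, modelled on \cite{AL,LM}, then shows that every bulk state is close to the Lam\'e crystal on every window.

Exact periodicity requires a different argument. The crystal can slide, so long-wave deformations cost arbitrarily little and no uniform coercivity is available. We instead compare two bulk states at all points of the wire simultaneously. Their normalized difference grows at most linearly and converges to a solution of the linearized equation. A Liouville theorem shows that this solution is a combination of a translation and a change of period. The translation is removed by centering. The change of period is removed by an exact identity: the local stress of every bulk state equals the thermodynamic pressure. This gives uniqueness, and periodicity follows from uniqueness.

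Section \ref{S2} contains the local estimates for minimizers and the stress identity. Section \ref{S3} treats the one-dimensional energy. In Section \ref{S4} we determine the limiting behavior of bulk states, and in Section \ref{S5} we prove Theorems \ref{main} and \ref{profile}. The Liouville theorem is proved in Appendix \ref{App}.

\section{Existence and Local Properties of Minimizers}\label{S2}

Throughout, $\mu>-\f1{12}$ is fixed and $\Om$ is large. Constants $C$ and terms $o(1)$, which refer to $\Om\to+\infty$, are uniform in the interval and in the state. Constants that depend on $\Om$ are written $C_\Om$. For operators, $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the operator, trace and Hilbert--Schmidt norms.

Let $P$ be the projection onto $\psi(y)=\pi^{-1/2}e^{-|y|^2/2}$ in the $y$-variable, and let $Q=1-P$. Then $h\ge2\eta^{-2}$ on $\Ran Q$. We identify $\Ran P$ with $L^2(\R)$, and extend operators on the line by zero on $\Ran Q$. Put
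\[
\La=h+1,\qquad\|f\|_\H=\|\La^{1/2}f\|_{L^2},\qquad\|w\|_\X=\|\La^{1/2}w\La^{1/2}\|_2,\qquad n_w(s)=(PwP)(s,s).
\]
The one-dimensional Sobolev inequality gives
\begin{equation}\label{diag}
\|n_w\|_{H^1(\R)}\le C\|w\|_\X.
\end{equation}
Multiplication by a smooth function of $s$, or of $(s,s')$, that is bounded together with its derivatives is bounded on $\H$, respectively $\X$, uniformly in $\Om$. We write $\rho_\gamma(s)=\int\gamma(y,s;y,s)\,dy$. We also fix a partition of unity $\sum_j\zeta_j=1$ with $\zeta_j=\zeta_0(s-j)$ and $\zeta_0\in C_c^\infty(\R)$, and set $w^{ij}=\zeta_iw\zeta_j$.

Take a smooth $\phi:[0,\infty)\to[0,1]$ that equals $1$ near $0$ and vanishes on $[1,\infty)$. Define
\[
W_0=\phi(|x|_\eta)W,\qquad W_1=W-W_0,\qquad W^\sharp=-s\p_sW=\f{s^2}{\lambda|x|_\eta^3}.
\]
Then $0\le W_1\le C/\lambda$ and $0\le W^\sharp\le W$. Let $K_w=K^0_w+K^1_w$ be the splitting induced by $W=W_0+W_1$. The first two parts of the next lemma are versions of \cite[Lemmas 4.2 and 4.4]{WZ}; see also \cite{BD}.

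\begin{Lemma}\label{kernel}
(i) For every $\delta>0$ there is $C_\delta$ such that $W(\cdot-x')\le\delta h+C_\delta$ for all $x'\in\R^3$ and all large $\Om$.

(ii) For $Y\in\{W,W_0,W^\sharp\}$,
\[
\Big|\iint Y(x-x')\,\overline{w_1}\,w_2\,dxdx'-2\int_\R\overline{n_{w_1}}\,n_{w_2}\,ds\Big|\le o(1)\|w_1\|_\X\|w_2\|_\X.
\]

(iii) $\|K^1_w\|\le C\lambda^{-1}\|w\|$ and $\|K_w\|_2\le C_\Om\|\La^{1/2}w\|_2$.
\end{Lemma}

\pf In the variables $(\eta y,s)$, the hydrogen bound reads $|x-x'|_\eta^{-1}\le-\p_s^2-\eta^{-2}\Delta_y+\f14$. On $\Ran Q$ we have $-\Delta_y\le2(-\Delta_y+|y|^2-2)$. Hence
\begin{equation}\label{Qpart}
\int W(x-x')|Qf(x)|^2dx\le2\lambda^{-1}\|f\|_\H^2.
\end{equation}
Moreover, $\int W(y-y',t)\psi(y)^2dy\le C\lambda^{-1}\min\{|t|^{-1},\eta^{-1}\}$. The right side is bounded for $|t|>1$. Its integral over $|t|<1$ is bounded too, since $\ln\eta^{-1}=\lambda-\ln\lambda$. Now (i) follows from $\|f\|_{L^\infty(\R)}^2\le\|f\|_{L^2}\|f'\|_{L^2}$.

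In (ii) it suffices to treat $W$ and $W^\sharp$. By (i) and \eqref{Qpart}, applied in either variable, we may replace $w_i$ by $a_i=Pw_iP$ at a cost $O(\lambda^{-1/2})\|w_1\|_\X\|w_2\|_\X$. The first integral becomes $\int Y_*(t)b(t)\,dt$, where
\[
Y_*(t)=\iint Y(y-y',t)\psi(y)^2\psi(y')^2dydy',\qquad b(t)=\int\overline{a_1(s+t,s)}\,a_2(s+t,s)\,ds.
\]
We have $\|b\|_{L^1}+\|b\|_{H^1}\le C\|w_1\|_\X\|w_2\|_\X$ and $0\le Y_*\le(\lambda|t|)^{-1}$. Direct integration in $t$ gives $\int_{-1}^1Y_*=2\lambda^{-1}(\ln\eta^{-1}+O(1))=2+o(1)$. Since $|b(t)-b(0)|\le|t|^{1/2}\|b\|_{H^1}$, this proves (ii).

In the variables $(\eta y,s)$, the Laplacian of $\lambda W_1$ is a fixed function in $C_c^\infty(\R^3)$. Thus $\lambda W_1$ has an integrable Fourier transform, and $\lambda K^1_w$ is an integral of unitary conjugates of $w$. This proves the first bound in (iii). The second is Hardy's inequality. \qed

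\medskip
We shall use cut-offs $\chi=\sin\vartheta(s)$ and $\chi_*=\cos\vartheta(s)$ with $\vartheta\in C_c^\infty(\R)$. The IMS formula reads
\begin{equation}\label{IMS}
\Tr h\gamma=\Tr h\chi\gamma\chi+\Tr h\chi_*\gamma\chi_*-\int\vartheta'^2\rho_\gamma.
\end{equation}

\begin{Lemma}\label{min}
$E_\Om(I)$ has a minimizer. Every minimizer $\gamma$ is a projection, and
\begin{equation}\label{EL}
\one(H_I<\mu)\le\gamma\le\one(H_I\le\mu),
\end{equation}
where $H_I$ is the Dirichlet realization of $H_\gamma$ on $\R^2\times I$. For every $\chi\in C_c^\infty(\R)$,
\begin{equation}\label{loc}
\Tr(\La\chi\gamma\chi)\le C_\chi,
\end{equation}
uniformly in $I$, $\Om$ and the translates of $\chi$. Bulk states also satisfy \eqref{loc}.
\end{Lemma}

\pf Lemma \ref{kernel}(i) and $\gamma^2\le\gamma$ give $D(\gamma)\le\Tr h\gamma+C\Tr\gamma$. The Dirichlet realization of $h$ has compact resolvent, and $0\le\gamma\le1$. Hence $\Tr\La\gamma$ is bounded along a minimizing sequence, and a subsequence converges in trace norm. By Lemma \ref{kernel}(iii), $D$ converges along it, so a minimizer exists. Since $\F_\Om$ is strictly concave, a minimizer has no eigenvalue in $(0,1)$. Its first variation gives $\Tr(H_I-\mu)(\gamma'-\gamma)\ge0$ for all admissible $\gamma'$, which is \eqref{EL}.

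Let $M=\sup_t\int_{t-1}^{t+1}\rho_\gamma<\infty$. Choose $\chi=\sin\vartheta$ equal to $1$ on $[t-1,t+1]$ and supported in $[t-2,t+2]$. We use $\F_\Om(\gamma)\le\F_\Om(\chi_*\gamma\chi_*)$ and $1-\chi_*(s)^2\chi_*(s')^2\le\chi(s)^2+\chi(s')^2$. By \eqref{IMS} and Lemma \ref{kernel}(i),
\[
\Tr h\chi\gamma\chi\le CM+\iint\chi(s)^2W(x-x')|\gamma|^2\le CM+\tfrac12\Tr h\chi\gamma\chi.
\]
Thus $\Tr h\chi\gamma\chi\le C_1M$. If $B\le2\eta^{-2}$, then $\Tr(h-B)\chi\gamma\chi$ is at least the sum $-C_B$ of the negative eigenvalues of the Dirichlet operator $-\p_s^2-B$ on $(-2,2)$. Therefore $BM\le C_1M+C_B$. The choice $B=2C_1$ bounds $M$ and proves \eqref{loc}. Fatou's lemma extends it to bulk states. \qed

\begin{Lemma}\label{mf}
If $\gamma$ is a minimizer or a bulk state, then
\begin{equation}\label{blocks}
\|\La^{1/2}\gamma^{ij}\La^{1/2}\|_1\le C,\qquad\sup_t\|n_\gamma\|_{H^1(t,t+1)}\le C,
\end{equation}
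\begin{equation}\label{Z}
\|\La^{-1/2}(K_\gamma-2n_\gamma P)\La^{-1/2}\|=o(1).
\end{equation}
In particular $H_\gamma\ge-C$. Moreover, $\|K_\gamma\|\le C_\Om$.
\end{Lemma}

\pf The bounds \eqref{blocks} follow from \eqref{loc}, the Cauchy--Schwarz inequality and \eqref{diag}. For \eqref{Z}, we may replace $K_\gamma$ by $K^0_\gamma$ by Lemma \ref{kernel}(iii). In
\[
\langle f_1,K^0_\gamma f_2\rangle=\sum_{i,j}\langle\zeta_if_1,K^0_\gamma\zeta_jf_2\rangle,
\]
only terms with $|i-j|\le C$ occur. Apply Lemma \ref{kernel}(ii) to each of them, with $w_1=|\zeta_if_1\rangle\langle\zeta_jf_2|$ and $w_2=\chi\gamma\chi$, where $\chi=1$ on both supports. Summation gives \eqref{Z}. The last bound follows from Lemma \ref{kernel}(iii) and the same band structure. \qed

\begin{Lemma}\label{conv}
Fix $\Om$, and let minimizers $\gamma_k$ of $E_\Om(I_k)$ converge weakly to a bulk state $\gamma$. Then
\[
\|\La^{1/2}\chi(\gamma_k-\gamma)\chi\La^{1/2}\|_1\to0\quad\text{for every }\chi\in C_c^\infty(\R).
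\]
If $\mu\notin\spec H_\gamma$, then $\gamma=\one(H_\gamma<\mu)$.
\end{Lemma}

\pf For $\supp\chi\subset I_k$, write
\[
\La\chi\gamma_k=[\La,\chi]\gamma_k+\chi(H_{I_k}+1)\gamma_k+\chi K_{\gamma_k}\gamma_k.
\]
By \eqref{EL}, $(H_{I_k}+1)\gamma_k$ is uniformly bounded and commutes with $\gamma_k$. Hence \eqref{loc} and Lemma \ref{kernel}(iii) give $\|\La\chi\gamma_k\|_2\le C_\Om$. So $\La\chi\gamma_k\chi\La$ is bounded in the trace class. Since $\La^{1/2}\chi_1\La^{-1}$ is compact for $\chi_1\in C_c^\infty(\R)$, the first assertion follows.

Together with $W\le(\lambda|s|)^{-1}$ and Lemma \ref{kernel}(iii), it gives $\|(K_{\gamma_k}-K_\gamma)\chi\|_2\to0$. Thus $K_{\gamma_k}\to K_\gamma$ strongly, and the resolvents of $H_{I_k}$, extended by zero, converge strongly to that of $H_\gamma$. If $\mu\notin\spec H_\gamma$, both outer projections in \eqref{EL} converge strongly to $\one(H_\gamma<\mu)$. \qed

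\medskip
We now derive the stress identity. The energy $E_\Om(I)$ depends only on $|I|$ and is nonincreasing in $|I|$. It is subadditive, as one sees by adding states in adjacent intervals, and it is at least $-C(1+|I|)$ by \eqref{loc}. Hence the pressure
\[
p_\Om=-\lim_{|I|\to\infty}E_\Om(I)/|I|
\]
exists. For a smooth function $\theta(s)$ that is bounded together with its derivatives, let $\Theta$ be a primitive of $\theta$ and set
\begin{equation}\label{stress}
S_\theta(\gamma)=2\Tr(\theta\,\p_s\gamma\p_s^*)-\f12\int\theta''\rho_\gamma-\f12\iint m(s,s')W^\sharp(x-x')|\gamma(x,x')|^2,
\end{equation}
where $m(s,s')=(\Theta(s)-\Theta(s'))/(s-s')$.

\begin{Proposition}\label{pressure}
If $\theta\in C_c^\infty(\R)$ and $\int\theta=1$, then $S_\theta(\gamma)=p_\Om$ for every $\gamma\in\G_\Om$.
\end{Proposition}

\pf Let $\gamma_I$ be a minimizer with $\supp\theta\subset I$. Let $U_t$ be the unitary operator induced by the diffeomorphism $s\mapsto s+t\Theta(s)$. With $j_t=1+t\theta$, we have $\|\p_sU_tf\|^2=\int j_t^{-2}|\p_sf-\f12j_t^{-1}j_t'f|^2$. In the exchange term, $s-s'$ is replaced by $(1+tm)(s-s')$. Therefore
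\[
\f d{dt}\F_\Om(U_t\gamma_IU_t^*)\Big|_{t=0}=-S_\theta(\gamma_I).
\]
The same formula holds for $\theta-|I|^{-1}$. This function has a primitive that vanishes at both ends of $I$, so the corresponding deformation is admissible. Minimality gives $S_\theta(\gamma_I)=S_1(\gamma_I)/|I|$.

Next take $\Theta(s)=s$. Since $|s^2\p_s^2W|\le CW$ and $\Tr\La\gamma_I\le C|I|$, we get
\[
E_\Om((1+t)I)\le E_\Om(I)-tS_1(\gamma_I)+Ct^2|I|\quad\text{for }|t|\le\tfrac12.
\]
Divide by $|I|$, let $|I|\to\infty$, and use both signs of $t$. This shows that $S_1(\gamma_I)/|I|\to p_\Om$.

It remains to pass to the limit in $S_\theta(\gamma_I)$. The function $m$ vanishes unless the segment $[s,s']$ meets $\supp\theta$. Hence $|m|W^\sharp\le Cs^{-2}$ when $|s|\ge|s'|$ and $|s|$ is large. By \eqref{loc} and symmetry, the region $\max\{|s|,|s'|\}>R$ contributes $O(1/R)$ to \eqref{stress}. The rest converges by Lemma \ref{conv}. \qed

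\section{Energy Estimates for the One-Dimensional Problem}\label{S3}

From now on $\ell$ is defined by $\mu=\mu(\ell)$. This section identifies the optimal periodic potential and proves a stability statement for it.

We use the following classical facts; see \cite{GH,JM,Ma}. For a bounded continuous real $V$, let $G_V(z;s,t)$ be the kernel of $(-\p_s^2+V-z)^{-1}$. Its diagonal $G=G_V(z;s,s)$ is a Herglotz function of $z$, satisfies $G\sim(2\sqrt{-z})^{-1}$ as $z\to-\infty$, and solves
\begin{equation}\label{GD}
2GG''-G'^2-4(V-z)G^2=-1.
\end{equation}
Suppose that $V$ has period $L$, and write $\langle\cdot\rangle$ for the mean. Then $G$ is purely imaginary inside the bands. Each band has mass $1/L$ for the integrated density of states $N_V$, and the Lyapunov exponent $\kappa_V\ge0$ vanishes exactly on the spectrum. The function $\kappa_V-i\pi N_V$ is the boundary value of a function $\omega_V$ that is analytic in the upper half-plane $\C_+$ and continuous on its closure. If $V$ is smooth, then
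\begin{equation}\label{asym}
\omega_V(z)=\sqrt{-z}\,\Big(1-\f{\langle V\rangle}{2z}-\f{\langle V^2\rangle}{8z^2}+O(z^{-3})\Big),
\end{equation}
uniformly on the half circles $|z|=\pi^2(j+\f12)^2/L^2$ as $j\to\infty$.

Let $\wp$ be the Weierstrass function with periods $\ell$ and $2\pi i$, and write $c=c(\ell)$. Comparison of poles and constant terms gives
\[
\mathcal P(u):=\sum_{j\in\Z}\f1{4\sinh^2\f{u-j\ell}2}=\wp(u)+c,\qquad n_\ell(s)=-\mathcal P(s+i\pi).
\]
Thus $V_\ell:=-2n_\ell$ is the one-gap Lam\'e potential. Its spectrum is $\Sigma=[e_1,e_2]\cup[e_3,\infty)$, where $e_1,e_2,e_3$ are the values of $2c-\wp$ at $\f\ell2$, $\f\ell2+i\pi$, $i\pi$. In particular $e_1+e_2+e_3=6c$. Its diagonal Green function is
\begin{equation}\label{Lame}
G_{V_\ell}(z;s,s)=r(z)(\xi_\ell(s)-z),\qquad r(z)=\f1{2\sqrt{e_1-z}\sqrt{e_2-z}\sqrt{e_3-z}},\qquad\xi_\ell=3c+n_\ell.
\end{equation}
With $T(z)=\prod_i(z-e_i)$, the equations for $\wp$ become
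\begin{equation}\label{ODE}
\xi_\ell'^2=-4T(\xi_\ell),\qquad\xi_\ell''=-2T'(\xi_\ell).
\end{equation}
For $V_\ell$, the expansion \eqref{asym} holds on all large half circles.

For a continuous periodic potential of any period, define
\[
J(V)=\tfrac14\langle V^2\rangle-\int(\mu-E)_+\,dN_V(E),\qquad\text{and set}\quad p=p(\ell)=-J(V_\ell).
\]

\begin{Proposition}\label{sumrule}
We have $e_2<\mu<e_3$. There are continuous functions $\sigma,M\ge0$ on $\R$, with $\sigma>0$ exactly in the interior of $\Sigma$ and $M>0$ exactly outside $\Sigma$, such that every smooth periodic $V$ satisfies
\begin{equation}\label{SR}
J(V)+p=\int\sigma\kappa_V\,dE+\int M\,dN_V.
\end{equation}
In particular, $J(V)\ge-p$ for all continuous periodic $V$.
\end{Proposition}

\pf The map $z=2c-\wp(u)$ sends the rectangle with vertices $0,\f\ell2,\f\ell2+i\pi,i\pi$ conformally onto $\C_+$. The four sides correspond, in this order, to $(-\infty,e_1)$, $(e_1,e_2)$, $(e_2,e_3)$ and $(e_3,\infty)$. Define
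\[
\Phi(z)=\lim_{K\to\infty}\sum_{|j|\le K}\coth\f{u-j\ell}2,
\]
which is the odd primitive of $-2\mathcal P(u)$. On the real axis write $\Phi=a-i\pi\sigma$. On the horizontal sides $\Phi$ is real. On the open vertical sides every term has negative imaginary part. So $\sigma$ has the stated sign.

Pairing terms in the sum shows that $a=1$ on $[e_1,e_2]$ and $a=0$ on $[e_3,\infty)$. Since $\mathcal P>0$ on $(0,\f\ell2)$, we have $a>1$ on $(-\infty,e_1)$. The gap is parametrized by $E=3c+n_\ell(s)$ with $0<s<\f\ell2$, and there $a=2\int_0^sn_\ell\in(0,1)$. An integration by parts gives
\[
e_2+\int_{e_2}^{e_3}a\,dE=3c+\int_0^\ell n_\ell^2=3c+\f16+\sum_{j\ge1}\f{\f{j\ell}2\coth\f{j\ell}2-1}{\sinh^2\f{j\ell}2}=\mu(\ell).
\]
Here we used $\int_\R\cosh^{-2}t\,\cosh^{-2}(t-b)\,dt=4(b\coth b-1)/\sinh^2b$. Hence $\mu\in(e_2,e_3)$, and
\[
M(E)=\int_E^\infty\big(a(t)-\one_{t<\mu}\big)\,dt
\]
vanishes on $\Sigma$ and is positive elsewhere.

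As $u\to0$, we have $\Phi=2(u^{-1}-cu+O(u^3))$ and $-z=u^{-2}-2c+O(u^2)$. Thus $\Phi=2\sqrt{-z}\,(1+O(z^{-2}))$, and \eqref{asym} gives
\[
\Phi\,(\omega_V-\omega_{V_\ell})=\langle V\rangle-\langle V_\ell\rangle+\f{\langle V^2\rangle-\langle V_\ell^2\rangle}{4z}+O(z^{-2}).
\]
Apply Cauchy's theorem on the half discs and take imaginary parts. The real constant does not contribute. On the real axis, $\operatorname{Im}(\Phi\omega_V)=-\pi(\sigma\kappa_V+aN_V)$ and $\sigma\kappa_{V_\ell}=0$. We obtain
\[
\tfrac14\big(\langle V^2\rangle-\langle V_\ell^2\rangle\big)=\int\sigma\kappa_V\,dE+\int a\,(N_V-N_{V_\ell})\,dE.
\]
Subtract $\int_{-\infty}^\mu(N_V-N_{V_\ell})\,dE$ and integrate by parts. Since $\int M\,dN_{V_\ell}=0$, this is \eqref{SR}. The last assertion follows by uniform approximation. \qed

\medskip
Let $g_\ell=\one(-\p_s^2+V_\ell<\mu(\ell))$. For an operator $g$ on the line, let $n_g$ and $\tau_g$ be the densities of $g$ and $\p_sg\p_s^*$, and put
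\begin{equation}\label{eps}
\varepsilon_g=\tau_g-\tfrac12n_g''-\mu n_g-n_g^2+p.
\end{equation}
Here $\mu$ and $p$ always belong to the fixed period $\ell$.

\begin{Lemma}\label{self}
We have $n_{g_\ell}=n_\ell$, and $\langle\varepsilon_{g_{\ell'}}\rangle=O((\ell'-\ell)^2)$ as $\ell'\to\ell$. Moreover,
\begin{equation}\label{1dstress}
2\tau_{g_\ell}-\tfrac12n_\ell''-n_\ell^2\equiv p(\ell)=-c'(\ell).
\end{equation}
\end{Lemma}

\pf The potential $V_\ell$ minimizes $J$, and $\mu$ lies in its gap. The first variation gives $\f12V_\ell+n_{g_\ell}=0$, which is the first assertion. It implies $\langle\varepsilon_{g_\ell}\rangle=J(V_\ell)+p=0$. For any periodic $0\le g\le1$ with continuous density, the variational principle gives $\langle\varepsilon_g\rangle\ge J(-2n_g)+p\ge0$.

Apply this to $g_{\ell'}$. The mean energy is smooth in $\ell'$, by perturbation theory for the isolated first band, and is minimal at $\ell'=\ell$. This proves the quadratic bound. As $\langle n_\ell\rangle=1/\ell$, it also gives $p'(\ell)=\mu'(\ell)/\ell=-c''(\ell)$. Since $0\le p\le\langle n_\ell^2\rangle+\mu(\ell)/\ell\to0$ as $\ell\to\infty$, we find $p=-c'$.

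Stationarity under dilations of $g_\ell$ gives $3\langle\tau_{g_\ell}\rangle=\mu/\ell+2\langle n_\ell^2\rangle$. With $\langle\varepsilon_{g_\ell}\rangle=0$, this shows that the left side of \eqref{1dstress} has mean $p$. Finally, every Bloch function $\varphi$ satisfies $(2|\varphi'|^2-\f12(|\varphi|^2)'')'=-V_\ell'|\varphi|^2$. Integration over the first band shows that the left side of \eqref{1dstress} is constant. \qed

\medskip
The next result detects a single defect in an arbitrarily long period. Its last step is the standard characterization of reflectionless potentials through the diagonal Green function; compare \cite{Cr}.

\begin{Proposition}\label{stab}
Let $V_k$ be uniformly bounded continuous potentials with periods $L_k\to\infty$. Suppose that $V_k\to V$ locally uniformly and $L_k(J(V_k)+p)\to0$. Then $V$ is a translate of $V_\ell$.
\end{Proposition}

\pf After a small mollification, we may assume that $V_k$ is smooth. Write $\Sigma_k$ for its spectrum. By \eqref{SR},
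\begin{equation}\label{small}
L_k\int\sigma\kappa_{V_k}\,dE\to0,\qquad L_k\int M\,dN_{V_k}\to0.
\end{equation}

\emph{Step 1. The spectrum of $-\p_s^2+V$ lies in $\Sigma$.} Suppose it contains $E\notin\Sigma$, and choose $\delta>0$ such that $A=[E-\delta,E+\delta]$ does not meet $\Sigma$. There is $f\in C_c^\infty(\R)$ with $\|(-\p_s^2+V-E)f\|<\delta\|f\|$. For large $k$, the same holds for $V_k$, and $f$ is supported in one period. Every Floquet operator of $V_k$ then has an eigenvalue in $A$. Hence $L_k\int_AdN_{V_k}\ge1$, contrary to \eqref{small}.

\emph{Step 2. If $A$ is a compact interval in the interior of $\Sigma$, then $|A\setminus\Sigma_k|\to0$.} For $E\in A\setminus\Sigma_k$, there is a real Floquet solution $e^{-\kappa s}f$, with $\kappa=\kappa_{V_k}(E)$ and $f$ periodic or antiperiodic. Then $(-\p_s^2+V_k-E)f=\kappa^2f-2\kappa f'$. Testing with $f$ gives $\|f'\|^2\le(\kappa^2+C)\|f\|^2$ on a period. It follows that $\kappa\ge C^{-1}\min\{1,\dist(E,\Sigma_k)\}$. The set $A\setminus\Sigma_k$ consists of at most $CL_k$ intervals $A_j$. By the Cauchy--Schwarz inequality,
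\[
|A\setminus\Sigma_k|^2\le CL_k\sum_j|A_j|^2\le CL_k\int_A\kappa_{V_k}\,dE\to0.
\]

\emph{Step 3. Identification of $V$.} Fix $s$. The functions $\arg G_{V_k}(z;s,s)$ take values in $[0,\pi]$ and converge to $\arg G_V(z;s,s)$ in $\C_+$. Their boundary values therefore converge weakly-$*$. By Step 2, $\arg G_V=\f\pi2$ almost everywhere on $\Sigma$. By Step 1, $G_V$ is real and strictly increasing on each component of $\R\setminus\Sigma$. So its argument is $0$ on $(-\infty,e_1)$, $\pi$ on $(e_2,\xi)$ and $0$ on $(\xi,e_3)$, for some $\xi=\xi(s)\in[e_2,e_3]$.

The boundary argument determines a Herglotz function up to a positive factor. The asymptotics at $-\infty$ then give $G_V(z;s,s)=r(z)(\xi(s)-z)$. In particular $\xi\in C^2$, and \eqref{GD} becomes
\[
2(\xi-z)\xi''-\xi'^2-4(V-z)(\xi-z)^2=4T(z).
\]
The coefficient of $z^2$ gives $V=6c-2\xi$. The value and the $z$-derivative at $z=\xi$ show that $\xi$ solves \eqref{ODE}. Since $\xi_\ell$ oscillates between $e_2$ and $e_3$, a translate of it has the same Cauchy data as $\xi$. Hence $\xi$ is that translate. \qed

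\section{Limiting Behavior of Bulk States as $\Om\to+\infty$}\label{S4}

We first show that bulk states have no defects, and then derive the spectral gap and exponential decay.

\begin{Proposition}\label{near}
For every $R>0$,
\begin{equation}\label{close}
\sup_{\gamma\in\G_\Om}\ \inf_{t\in\R}\|n_\gamma-n_\ell(\cdot-t)\|_{L^\infty(-R,R)}\to0\quad\text{as }\Om\to+\infty.
\end{equation}
\end{Proposition}

\pf By Lemma \ref{conv} and a diagonal argument, it suffices to consider minimizers $\gamma_k$ of $E_{\Om_k}(I_k)$ with $\Om_k\to\infty$ and $I_k\supset(-k,k)$. By \eqref{blocks}, along a subsequence, $P\gamma_kP\rightharpoonup g$ and $n_{\gamma_k}\to n=n_g$ locally uniformly. Here $0\le g\le1$, and $n$ is bounded and uniformly continuous. By \eqref{loc}, $\rho_{\gamma_k}-n_{\gamma_k}\to0$ in $L^1_{\rm loc}$. We must show that $n$ is a translate of $n_\ell$.

\emph{Step 1. An upper bound.} Let $\tilde g$ be a translate of some $g_{\ell'}$, with density $\tilde n$. For cut-offs as in \eqref{IMS} and large $k$, the state $\gamma_k'=\chi_*\gamma_k\chi_*+\chi\tilde g\chi$ is admissible. Its kernel agrees with that of $\gamma_k$ unless $s$ or $s'$ lies in $\supp\chi$. So $W_1$ contributes $O(1/\lambda)$ to $D(\gamma_k)-D(\gamma_k')$, and $W_0$ contributes only on a bounded set of pairs $(s,s')$. Lemma \ref{kernel}(ii) gives
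\[
\tfrac12\big(D(\gamma_k)-D(\gamma_k')\big)\to\int\big[n^2-(\chi_*^2n+\chi^2\tilde n)^2\big]=\int\big[\chi^2(n^2-\tilde n^2)+\chi^2\chi_*^2(n-\tilde n)^2\big].
\]
Insert this and \eqref{IMS} in $\F_{\Om_k}(\gamma_k)\le\F_{\Om_k}(\gamma_k')$. Use lower semicontinuity of the kinetic energy and the identity $\Tr(-\p_s^2\chi g\chi)=\int\chi^2(\tau_g-\f12n'')+\int\chi'^2n$. With $\varepsilon_g$ understood as a distribution, we get
\begin{equation}\label{upper}
\int\chi^2\varepsilon_g\le\int\chi^2\varepsilon_{\tilde g}+C\int\vartheta'^2+\int\chi^2\chi_*^2(n-\tilde n)^2.
\end{equation}

Fix a smooth nondecreasing function $\vartheta_1$ that equals $0$ on $(-\infty,-1]$ and $\f\pi2$ on $[1,\infty)$. For $R\ge1$ and $L=b-a\ge2R$, take
\[
\vartheta(s)=\vartheta_1\Big(\f{s-a}R\Big)-\vartheta_1\Big(\f{s-b}R\Big),\qquad A_R(a,b)=\int\chi^2\varepsilon_g.
\]
Then $\sum_j\chi^2(\cdot+jL)=1$ and $A_R(a,b)+A_R(b,b')=A_R(a,b')$. The function $\varepsilon_{\tilde g}$ is smooth and periodic, so two integrations by parts give $\int\chi^2\varepsilon_{\tilde g}=L\langle\varepsilon_{\tilde g}\rangle+O(1/R)$. Thus, uniformly for $\ell'$ near $\ell$, Lemma \ref{self} and \eqref{upper} yield
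\begin{equation}\label{upper2}
A_R(a,b)\le CL(\ell'-\ell)^2+\f CR+\int_{(a-R,a+R)\cup(b-R,b+R)}(n-\tilde n)^2.
\end{equation}
In particular, $A_R(a,b)\le CR$ for all such $a,b$.

\emph{Step 2. A lower bound.} Define the $L$-periodic potential $V^{a,b}=-2\sum_j(\chi^2n)(\cdot+jL)$, and abbreviate it by $V$. Since $0\le\chi g\chi\le\chi^2$,
\[
\Tr(-\p_s^2+V-\mu)\chi g\chi\ge-\Tr\chi(\mu+\p_s^2-V)_+\chi=-L\int(\mu-E)_+\,dN_V.
\]
Now use $-Vn-n^2=\f14V^2-(n+\f12V)^2$, and note that $V=-2n$ on $[a+R,b-R]$. We obtain
\begin{equation}\label{lower}
L\big(J(V^{a,b})+p\big)\le A_R(a,b)+\f CR+\int_{-R}^R|n(a+t)-n(b+t)|^2dt.
\end{equation}

\emph{Step 3. There are good windows in both directions.} Let $R$ be a large integer. The translates of $n$ are precompact in $C([-R,R])$. So we can find $R\le a_0<\dots<a_{R^2}$, with gaps at least $2R$, such that the functions $n(\cdot+a_i)$ differ pairwise by at most $1/R$ on $[-R,R]$. By additivity and $A_R(a_0,a_{R^2})\le CR$, some $i=i(R)$ satisfies $A_R(a_i,a_{i+1})\le C/R$. By \eqref{lower},
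\[
(a_{i+1}-a_i)\big(J(V^{a_i,a_{i+1}})+p\big)\le C/R.
\]
On $[a_i-R,a_i+R]$, this potential differs from $-2n$ by at most $2/R$. Let $R\to\infty$ and apply Proposition \ref{stab}. After bounded shifts, we find $b_k\to+\infty$ such that $n(\cdot+b_k)\to n_\ell$ locally uniformly. The same argument gives $a_k\to-\infty$ with $n(\cdot+a_k)\to n_\ell$.

\emph{Step 4. Conclusion.} Let $L_k=b_k-a_k$. Choose $\ell_k$ with $L_k/\ell_k\in\mathbb N$ and $|\ell_k-\ell|\le C/L_k$, and let $\tilde g$ be $g_{\ell_k}$ translated by $a_k$. For fixed $R$, the integrals in \eqref{upper2} and \eqref{lower}, taken with $(a,b)=(a_k,b_k)$, tend to zero. Therefore
\[
\limsup_{k\to\infty}L_k\big(J(V^{a_k,b_k})+p\big)\le C/R.
\]
Choose a diagonal sequence $R\to\infty$, $k=k(R)$, with $a_k+R\to-\infty$ and $b_k-R\to+\infty$. Then $V^{a_k,b_k}\to-2n$ locally uniformly, and Proposition \ref{stab} completes the proof. \qed

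\medskip
Since $\G_\Om$ is translation invariant, \eqref{close} holds uniformly on all intervals of length $2R$. Put $H^0_\gamma=h-2n_\gamma P$. By Lemma \ref{mf}, we can fix $B$ such that $H_\gamma$ and $H^0_\gamma$ are at least $-B+1$ for all bulk states, and $-B+1<e_1$. Let $\mathcal C$ be the positively oriented circle with diameter $[-B,\mu]$.

The next lemma is a Combes--Thomas estimate \cite{CT}. The decay of the mean field is not known in advance, so we obtain it by a continuity argument.

\begin{Lemma}\label{gap}
There is $\alpha>0$ such that the following holds for large $\Om$, uniformly in $\gamma\in\G_\Om$, in $z\in\mathcal C$, and in real functions $F(s)$ with $|F'|\le4\alpha$:
\begin{align}
\big\|\La^{1/2}e^{-F}(H^0_\gamma-z)^{-1}e^F\La^{1/2}\big\|&\le C,\label{CT0}\\
\big\|\La^{1/2}e^{-F}\big[(H_\gamma-z)^{-1}-(H^0_\gamma-z)^{-1}\big]e^F\La^{1/2}\big\|&=o(1).\label{CT1}
\end{align}
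Moreover, $\gamma=\one(H_\gamma<\mu)$ and
\begin{equation}\label{decay}
\|\gamma^{ij}\|_\X\le Ce^{-2\alpha|i-j|}.
\end{equation}
If $\Om_k\to\infty$, $\gamma_k\in\G_{\Om_k}$ and $n_{\gamma_k}\to n_\ell$ locally uniformly, then $\|(\gamma_k-g_\ell)^{ij}\|_\X\to0$ for all $i,j$.
\end{Lemma}

\pf Let $E\le\mu+1$ lie in the spectrum of $-\p_s^2-2n_\gamma$. Localize an approximate eigenfunction by a quadratic partition of unity on the scale $R$. One of the pieces $f$ is supported in an interval of length $2R$ and satisfies $\|(-\p_s^2-2n_\gamma-E)f\|\le CR^{-1}\|f\|$. By \eqref{close}, $\dist(E,\Sigma)\le C/R+o(1)$. Since $R$ is arbitrary and $h\ge2\eta^{-2}$ on $\Ran Q$, the spectrum of $H^0_\gamma$ stays at a fixed distance from $\mathcal C$. This gives \eqref{CT0} for $F=0$.

By truncation, it suffices to treat bounded $F$. We have $\|\La^{-1/2}(e^{-F}he^F-h)\La^{-1/2}\|\le C\alpha$. For small $\alpha$, a Neumann series gives \eqref{CT0} in general. Another Neumann series and \eqref{Z} give \eqref{CT1} for $F=0$. By Lemma \ref{conv},
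\begin{equation}\label{Riesz}
\gamma=\one(H_\gamma<\mu)=-\f1{2\pi i}\oint_{\mathcal C}(H_\gamma-z)^{-1}dz.
\end{equation}

Put $\gamma_F=e^{-F}\gamma e^F$, so that $e^{-F}K_\gamma e^F=K_{\gamma_F}$. The kernel of $K^0_{\gamma_F}-K^0_\gamma$ is bounded by $C\lambda^{-1}|\gamma(x,x')|\one_{|s-s'|\le1}$. Hence \eqref{loc} and Lemma \ref{kernel}(iii) give
\begin{equation}\label{KF}
\|K_{\gamma_F}-K_\gamma\|\le C\lambda^{-1}(1+\|\gamma_F\|).
\end{equation}
Let $C_0$ be the constant in \eqref{CT0}, and put $C_1=1+C_0|\mathcal C|/\pi$. Suppose that $\|\gamma_F\|\le C_1+1$. Then \eqref{Z}, \eqref{KF} and a Neumann series prove \eqref{CT1}, and \eqref{Riesz} improves the bound to $\|\gamma_F\|\le C_1$ for large $\Om$. The function $t\mapsto\|\gamma_{tF}\|$ is continuous on $[0,1]$ and is at most $1$ at $t=0$. So it never exceeds $C_1$, and \eqref{CT1} holds.

Taking $F=\pm4\alpha s$, we get $\|\La^{1/2}\gamma^{ij}\La^{1/2}\|\le Ce^{-4\alpha|i-j|}$. Together with \eqref{blocks} and $\|A\|_2^2\le\|A\|\,\|A\|_1$, this proves \eqref{decay}.

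For the last assertion, \eqref{CT1} lets us replace $\gamma_k$ by $\one(-\p_s^2-2n_{\gamma_k}<\mu)$ in the norm $\|\La^{1/2}\cdot\La^{1/2}\|$. The blocks of this operator converge to those of $g_\ell$ in that norm, by the resolvent identity, \eqref{CT0} and $\|e^{-\alpha|s|}(n_{\gamma_k}-n_\ell)\|_{L^\infty}\to0$. Interpolation with the trace norm bounds for $\gamma_k$ and $g_\ell$ gives convergence in $\X$. \qed

\medskip
The proofs of \eqref{CT0} and \eqref{decay} also apply to the potentials $V_{\ell'}$ and the projections $g_{\ell'}$ with $\ell'$ near $\ell$.

\section{Uniqueness and Periodicity of Bulk States as $\Om\to+\infty$}\label{S5}

Fix $F(s)=\alpha\sqrt{1+s^2}$, and put
\[
\|w\|_F=\|e^{-F}we^{-F}\|_\X,\qquad G_n(z)=(-\p_s^2-2n-z)^{-1}.
\]
For densities $n,\tilde n$ and a polynomially bounded function $u$, define the response
\begin{equation}\label{resp}
\mathcal R_{n,\tilde n}u=-\f1{2\pi i}\oint_{\mathcal C}G_n(z)\,2u\,G_{\tilde n}(z)\,dz,\qquad\mathcal R=\mathcal R_{n_\ell,n_\ell}.
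\end{equation}
The first lemma reduces the comparison of two states to the comparison of their densities.

\begin{Lemma}\label{diff}
Let $\gamma,\tilde\gamma\in\G_\Om$ have densities $n=n_\gamma$ and $\tilde n=n_{\tilde\gamma}$. Put $w=\gamma-\tilde\gamma$ and $u=n-\tilde n$. For large $\Om$,
\[
\|w\|_F\le C\|e^{-2F}u\|_{L^2},\qquad\|w-\mathcal R_{n,\tilde n}u\|_F\le o(1)\|e^{-2F}u\|_{L^2}.
\]
\end{Lemma}

\pf Put $v=e^{-F}we^{-F}$. Then $n_v=e^{-2F}u$, and $\|v\|_\X<\infty$ by \eqref{blocks}. By \eqref{Riesz} and the resolvent identity,
\[
v=-\f1{2\pi i}\oint_{\mathcal C}\big[e^{-F}(H_\gamma-z)^{-1}e^F\big]K_v\big[e^F(H_{\tilde\gamma}-z)^{-1}e^{-F}\big]dz.
\]
By duality, Lemma \ref{kernel}(ii) says that $\|\La^{-1/2}(K_v-2n_vP)\La^{-1/2}\|_2\le o(1)\|v\|_\X$. Also $\|\La^{-1/2}n_vP\La^{-1/2}\|_2\le C\|n_v\|_{L^2}$. With \eqref{CT0} and \eqref{CT1}, we obtain
\[
\|w-\mathcal R_{n,\tilde n}u\|_F\le o(1)\big(\|w\|_F+\|n_v\|_{L^2}\big),\qquad\|\mathcal R_{n,\tilde n}u\|_F\le C\|n_v\|_{L^2}.
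\]
Absorbing the term $o(1)\|w\|_F$ proves both estimates. \qed

\medskip
We next fix the translations. Choose an even $\theta\in C_c^\infty(-\ell,\ell)$ with $\sum_j\theta(\cdot+j\ell)=1/\ell$, so that $\int\theta=1$. Set
\[
\beta(s)=-\theta(s)\sin\f{2\pi s}\ell,\qquad q_\gamma(t)=\int n_\gamma(s+t)\beta(s)\,ds.
\]
The Fourier transform of $\f14\cosh^{-2}\f s2$ is $\pi k/\sinh\pi k>0$. Hence $q_{g_\ell}$ is a positive multiple of $\sin(2\pi t/\ell)$. Call $t$ a \emph{center} of $\gamma$ if $q_\gamma(t)=0$ and $q_\gamma'(t)>0$.

By \eqref{close}, on every interval of fixed length, $q_\gamma$ is $C^1$-close to a translate of $q_{g_\ell}$. So the centers of a bulk state form a sequence $(s_j)_{j\in\Z}$ with
\begin{equation}\label{centers}
s_{j+1}-s_j=\ell+o(1),\qquad q_\gamma'\ge C^{-1}\ \text{ on }[s_j-\tfrac\ell8,s_j+\tfrac\ell8].
\end{equation}
Let $\G^0_\Om$ be the set of bulk states with a center at $s_0=0$. For these states, $n_\gamma\to n_\ell$ locally uniformly as $\Om\to+\infty$. Define
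\[
d_\Om=\sup\big\{\|n_\gamma-n_{\tilde\gamma}\|_{L^2(-3\ell,3\ell)}:\ \gamma,\tilde\gamma\in\G^0_\Om\big\}.
\]

\begin{Lemma}\label{growth}
For large $\Om$, all $\gamma,\tilde\gamma\in\G^0_\Om$ and all $t\in\R$,
\[
\|n_\gamma-n_{\tilde\gamma}\|_{L^2(t,t+1)}\le C(1+|t|)\,d_\Om.
\]
\end{Lemma}

\pf We have $|q_\gamma-q_{\tilde\gamma}|\le Cd_\Om$ on $[-2\ell,2\ell]$. By \eqref{centers}, the neighboring centers satisfy $|s_{\pm1}-\tilde s_{\pm1}|\le Cd_\Om$. Translating $\gamma$ by $-s_j$ and $\tilde\gamma$ by $-\tilde s_j$ gives another pair in $\G^0_\Om$. Induction therefore yields $|s_j-\tilde s_j|\le C|j|d_\Om$. In $L^2(-3\ell,3\ell)$, the $H^1$ bound in \eqref{blocks} now gives
\[
\|n_\gamma(\cdot+s_j)-n_{\tilde\gamma}(\cdot+s_j)\|\le\|n_\gamma(\cdot+s_j)-n_{\tilde\gamma}(\cdot+\tilde s_j)\|+C|s_j-\tilde s_j|\le C(1+|j|)d_\Om.
\]
The intervals $(s_j-3\ell,s_j+3\ell)$ cover the line, and $|j|\le C|s_j|$. \qed

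\begin{Proposition}\label{unique}
For all sufficiently large $\Om$, the set $\G^0_\Om$ has exactly one element.
\end{Proposition}

\pf If $d_\Om=0$, the assertion follows from Lemmas \ref{growth} and \ref{diff}. Suppose instead that $d_k=d_{\Om_k}>0$ along a sequence $\Om_k\to\infty$. Choose $\gamma_k,\tilde\gamma_k\in\G^0_{\Om_k}$ such that
\[
w_k=(\gamma_k-\tilde\gamma_k)/d_k,\qquad u_k=n_{w_k}
\]
satisfy $\|u_k\|_{L^2(-3\ell,3\ell)}\ge\f12$.

\emph{Step 1. The linearized equation.} By Lemmas \ref{growth} and \ref{diff}, $\|w_k\|_F\le C$. By \eqref{diag}, $u_k$ is bounded in $H^1_{\rm loc}$. The growth bound in Lemma \ref{growth} then gives, along a subsequence, $e^{-2F}u_k\to e^{-2F}u$ in $L^2(\R)$. The limit $u$ is real and nonzero, and $\|u\|_{L^2(t,t+1)}\le C(1+|t|)$.

The densities of $\gamma_k$ and $\tilde\gamma_k$ converge to $n_\ell$ boundedly and locally uniformly. So the corresponding operators $\La^{1/2}e^{\mp F}G_n(z)e^{\pm F}\La^{1/2}$ converge strongly, together with their adjoints. In \eqref{resp} they multiply a Hilbert--Schmidt operator that converges in norm. Lemma \ref{diff} thus gives
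\begin{equation}\label{wlim}
\|w_k-\mathcal Ru\|_F\to0,\qquad u=n_{\mathcal Ru}.
\end{equation}
By Proposition \ref{Liouville}, $u=a\,n_\ell'+b\,\p_\ell n_\ell$ for some real $a,b$.

\emph{Step 2. The translation mode.} Both states are centered, so $\int u\beta=0$. The function $\p_\ell n_\ell$ is even, $\beta$ is odd, and $\int n_\ell'\beta=q_{g_\ell}'(0)>0$. Hence $a=0$.

The resolvent identity gives $g_{\ell'}-g_\ell=\mathcal R_{n_{\ell'},n_\ell}(n_{\ell'}-n_\ell)$ for $\ell'$ near $\ell$. As in Step 1, the derivative $\p_\ell g_\ell=\mathcal R\p_\ell n_\ell$ exists in the norm $\|\cdot\|_F$. Thus $\mathcal Ru=b\,\p_\ell g_\ell$.

\emph{Step 3. The change of period.} Bulk states are projections. So \eqref{stress} can be written as $S_\theta(\gamma)=\mathcal S_\Om(\gamma,\gamma)$, with the Hermitian form
\[
\mathcal S_\Om(v,w)=\iint\Big[2\theta(s)\,\overline{\p_sv}\,\p_sw-\tfrac12\big(\theta''(s)+m(s,s')W^\sharp(x-x')\big)\overline v\,w\Big]dxdx'.
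\]
For kernels on the line, define $\mathcal S_\infty$ by replacing the term containing $W^\sharp$ with $-\int\theta\,\overline{n_v}\,n_w$. By Proposition \ref{pressure}, $\gamma_k$ and $\tilde\gamma_k$ have the same stress. Hence
\begin{equation}\label{zero}
0=\operatorname{Re}\mathcal S_{\Om_k}(\gamma_k+\tilde\gamma_k,w_k)=\sum_{i,j}\operatorname{Re}\mathcal S_{\Om_k}(\gamma_k+\tilde\gamma_k,w_k^{ij}).
\end{equation}

The function $m$ is smooth and bounded together with its derivatives, and $m(s,s)=\theta(s)$. By Lemma \ref{kernel}(ii), Lemma \ref{gap} and \eqref{wlim}, each term in \eqref{zero} converges to the corresponding term for $\mathcal S_\infty(2g_\ell,\mathcal Ru)$. The integrand vanishes unless the segment $[s,s']$ meets $\supp\theta$. So only pairs with $|i|+|j|\le|i-j|+C$ occur. For these pairs, \eqref{decay} and $\|w_k\|_F\le C$ bound the term by
\[
Ce^{-2\alpha|i-j|}e^{\alpha(|i|+|j|)}\le Ce^{-\alpha(|i|+|j|)}.
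\]
Dominated convergence gives $0=2b\operatorname{Re}\mathcal S_\infty(g_\ell,\p_\ell g_\ell)$.

On the other hand, \eqref{1dstress} holds for every period, so $\mathcal S_\infty(g_{\ell'},g_{\ell'})=-c'(\ell')$. The same block estimates allow us to differentiate this identity, and we find
\[
2\operatorname{Re}\mathcal S_\infty(g_\ell,\p_\ell g_\ell)=-c''(\ell)\ne0.
\]
Hence $b=0$. Thus $u=0$, a contradiction. \qed

\medskip
\noindent{\bf Proof of Theorems \ref{main} and \ref{profile}.} Let $\gamma_\Om$ be the unique element of $\G^0_\Om$. Every bulk state has a center, and $\G_\Om$ is translation invariant. This proves (i). Statement (iii) follows from Lemma \ref{gap}.

Let $\ell_\Om$ be the first positive center of $\gamma_\Om$. The translate of $\gamma_\Om$ by $-\ell_\Om$ belongs to $\G^0_\Om$, so it equals $\gamma_\Om$. Thus $\gamma_\Om$ is periodic. Every period is a center, so $\ell_\Om$ is the minimal period. By \eqref{centers}, $\ell_\Om\to\ell$.

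By Lemma \ref{gap}, $\|\chi(\gamma_\Om-g_\ell)\|_2\to0$ for $\chi\in C_c^\infty(\R)$. Both operators are projections, so $\|\chi(\gamma_\Om-g_\ell)\chi\|_1\to0$. This proves the convergence of the density. In particular, the mass per period tends to $\int_0^\ell n_\ell=1$.

The Bloch fibers of $\gamma_\Om$ are projections, and by \eqref{decay} they depend continuously on the quasi-momentum in norm. Their rank is therefore constant, and it equals the mass per period. This mass is thus an integer, and it is $1$ for large $\Om$. This completes (ii).

Now fix such an $\Om$, and let $\gamma_I$ be a minimizer. By Lemma \ref{conv} and (i)--(ii), the mass of $\gamma_I$ in an interval of length $\ell_\Om$ tends to $1$, uniformly as the distance from that interval to the ends of $I$ tends to infinity. Near the ends it is bounded by \eqref{loc}. Hence $\Tr\gamma_I/|I|\to1/\ell_\Om$, and the energy \eqref{HF} per particle tends to
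\[
2\sqrt\Om+\lambda^2(\mu-p_\Om\ell_\Om).
\]
As in Step 3 above, $p_\Om=\mathcal S_\Om(\gamma_\Om,\gamma_\Om)\to\mathcal S_\infty(g_\ell,g_\ell)=-c'(\ell)$ as $\Om\to+\infty$. By \eqref{nl}, $\mu-p_\Om\ell_\Om\to c(\ell)$. Since $\lambda^2=(\ln\Om)^2/16$, the energy formula follows. \qed

\appendix
\section{Appendix}\label{App}

We prove the nondegeneracy of the Lam\'e crystal that was used in Section \ref{S5}. The argument relies on the classical third-order equation for products of solutions of the Schr\"odinger equation; see \cite{GH}.

\begin{Proposition}\label{Liouville}
Suppose that $\|v\|_{L^2(t,t+1)}$ grows at most polynomially in $t$ and that $v=n_{\mathcal Rv}$. Then $v\in\spn\{n_\ell',\p_\ell n_\ell\}$.
\end{Proposition}

\pf Write $V=V_\ell$, $\xi=\xi_\ell$, $G=G_V(z;s,s)$ and $\mathcal Bv=v-n_{\mathcal Rv}$. For $z\notin\Sigma$, put
\[
\dot G(z,s)=-\int G_V(z;s,t)^2v(t)\,dt.
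\]
Then $\mathcal Bv=v-\f1{\pi i}\oint_{\mathcal C}\dot G\,dz$. The function $\dot G$ has two more derivatives than $v$ and grows at most polynomially. So $\mathcal Bv=0$ implies that $v$ is smooth and polynomially bounded.

\emph{Step 1. An equation whose right side is independent of $z$.} Let $\mathcal D_z=\p_s^3-4(V-z)\p_s-2V'$. Its kernel is spanned by $\varphi_+^2$, $\varphi_-^2$ and $G=\varphi_+\varphi_-$, where $\varphi_\pm$ are the Floquet solutions that decay at $\pm\infty$, normalized by their Wronskian. For $z\notin\Sigma$, the polynomially bounded elements of this kernel are therefore the multiples of $\xi-z$. Differentiation of
\[
\dot G=-\varphi_+^2\int_{-\infty}^s\varphi_-^2v-\varphi_-^2\int_s^\infty\varphi_+^2v
\]
gives $\mathcal D_z\dot G=4vG'+2v'G$. Define $k(z)=\dot G/r(z)+v/2$. Using \eqref{Lame} and $V=6c-2\xi$, we find
\begin{equation}\label{kz}
\mathcal D_zk(z)=\tfrac12(\mathcal Lv)',\qquad\mathcal Lv=v''-6Vv+12cv.
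\end{equation}

By Lemma \ref{self}, $n_\ell=-\f1{2\pi i}\oint_{\mathcal C}r(z)(\xi-z)\,dz$. Since $\xi-n_\ell$ is constant and $n_\ell$ is not, we have $-\f1{2\pi i}\oint_{\mathcal C}r\,dz=1$. The equation $\mathcal Bv=0$ is thus equivalent to
\begin{equation}\label{rk}
\oint_{\mathcal C}r(z)k(z)\,dz=0.
\end{equation}

\emph{Step 2. Reduction to four dimensions.} Let $\zeta\notin\Sigma\cup\mathcal C$. By \eqref{kz}, $\mathcal D_\zeta(k(z)-k(\zeta))=4(\zeta-z)\p_sk(z)$. Hence, by \eqref{rk}, the polynomially bounded function
\[
\oint_{\mathcal C}r(z)\f{k(z)-k(\zeta)}{z-\zeta}\,dz
\]
is annihilated by $\mathcal D_\zeta$. So it lies in $\spn\{1,V\}$. Take $f\in C_c^\infty(\R)$ with $\int f=\int fV=0$, and put $k_f(z)=\int fk(z)\,ds$. This function is analytic on $\C\setminus\Sigma$, and
\begin{equation}\label{Cauchy}
k_f(\zeta)\oint_{\mathcal C}\f{r(z)}{z-\zeta}\,dz=\oint_{\mathcal C}\f{r(z)k_f(z)}{z-\zeta}\,dz.
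\end{equation}

If $\zeta$ lies outside $\mathcal C$, shrink the contour on the left onto $[e_1,e_2]$. If $\zeta$ lies inside, expand it onto $[e_3,\infty)$, using $r=O(|z|^{-3/2})$. The integral on the left becomes a nonzero constant times
\[
\int_{e_1}^{e_2}\f{dE}{|T(E)|^{1/2}(E-\zeta)}\qquad\text{or}\qquad\int_{e_3}^\infty\f{dE}{|T(E)|^{1/2}(E-\zeta)},
\]
respectively. Neither function vanishes outside its interval of integration. So \eqref{Cauchy} continues $k_f$ analytically across both bands, and $k_f$ is entire.

At infinity, the first of these integrals is asymptotic to a nonzero multiple of $1/\zeta$, while the right side of \eqref{Cauchy} is $O(\zeta^{-2})$ by \eqref{rk}. Hence $k_f\equiv0$. Since $f$ was arbitrary, $k(z)\in\spn\{1,V\}$. Now $\mathcal D_z1=-2V'$ and $\mathcal D_z(\xi-z)=0$, so \eqref{kz} gives
\begin{equation}\label{four}
\mathcal Lv\in\spn\{1,V\}.
\end{equation}

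\emph{Step 3. Conclusion.} The solutions of \eqref{four} form a four-dimensional space. By \eqref{ODE}, $V''=3V^2-12cV+\text{const}$. Translation, change of $\ell$, addition of a constant and the scaling $t^2V(ts)$ all preserve the form $V''=3V^2+AV+A'$ of this equation. So the four functions
\[
V',\qquad\p_\ell V,\qquad1,\qquad2V+sV'
\]
solve \eqref{four}.

Along any of these families $V_t$, the point $\mu$ stays in the gap for small changes of $t$. By the resolvent identity, $\mathcal B(\p_tV_t)=\p_t(V_t+2\rho_t)$, where $\rho_t$ is the density of $\one(-\p_s^2+V_t<\mu)$. For the first two families, $V_t+2\rho_t=0$ by Lemma \ref{self}. For the third, $\rho_t=n_\ell$, and for the fourth, $\rho_t(s)=tn_\ell(ts)$. Hence
\[
\mathcal BV'=0,\qquad\mathcal B\p_\ell V=0,\qquad\mathcal B1=1,\qquad\mathcal B(2V+sV')=V.
\]
The first two functions are nonzero and of opposite parity, and $1$ and $V$ are linearly independent. So the four functions form a basis of the solution space of \eqref{four}, and the kernel of $\mathcal B$ in this space is spanned by $V'$ and $\p_\ell V$. \qed

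\begin{thebibliography}{99}\small
\bibitem{AL} S. Aubry and P. Y. Le Daeron, The discrete Frenkel--Kontorova model and its extensions I, Physica D 8 (1983), 381--422.
\bibitem{Bel} E. D. Belokolos, Peierls--Fr\"ohlich problem and potentials with finite number of gaps I, Teoret. Mat. Fiz. 45 (1980), 268--275.
\bibitem{BGM} G. Benfatto, G. Gentile and V. Mastropietro, Peierls instability for the Holstein model with rational density, J. Stat. Phys. 92 (1998), 1071--1113.
\bibitem{BFL} R. D. Benguria, R. L. Frank and E. H. Lieb, Ground state energy of large polaron systems, J. Math. Phys. 56 (2015), 021901.
\bibitem{BL} X. Blanc and M. Lewin, The crystallization conjecture: a review, EMS Surv. Math. Sci. 2 (2015), 255--306.
\bibitem{BGK} S. A. Brazovskii, S. A. Gordyunin and N. N. Kirova, An exact solution of the Peierls model with an arbitrary number of electrons in the unit cell, JETP Lett. 31 (1980), 456.
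\bibitem{BD} R. Brummelhuis and P. Duclos, Effective Hamiltonians for atoms in very strong magnetic fields, J. Math. Phys. 47 (2006), 032103.
\bibitem{CT} J. M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, Comm. Math. Phys. 34 (1973), 251--270.
\bibitem{Cr} W. Craig, The trace formula for Schr\"odinger operators on the line, Comm. Math. Phys. 126 (1989), 379--407.
\bibitem{FG} R. L. Frank and L. Geisinger, The ground state energy of a polaron in a strong magnetic field, Comm. Math. Phys. 338 (2015), 1--29.
\bibitem{FGL} R. L. Frank, D. Gontier and M. Lewin, The periodic Lieb--Thirring inequality, in: Partial Differential Equations, Spectral Theory, and Mathematical Physics, EMS Press, 2021; arXiv:2010.02981.
\bibitem{Fr} H. Fr\"ohlich, On the theory of superconductivity: the one-dimensional case, Proc. Roy. Soc. A 223 (1954), 296--305.
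\bibitem{GH} F. Gesztesy and H. Holden, Soliton Equations and Their Algebro-Geometric Solutions, Vol. I, Cambridge University Press, 2003.
\bibitem{GHL} D. Gontier, C. Hainzl and M. Lewin, Lower bound on the Hartree--Fock energy of the electron gas, Phys. Rev. A 99 (2019), 052501.
\bibitem{GLN} D. Gontier, M. Lewin and F. Q. Nazar, The nonlinear Schr\"odinger equation for orthonormal functions: existence of ground states, Arch. Ration. Mech. Anal. 240 (2021), 1203--1254.
\bibitem{GM} M. Griesemer and J. S. M\o ller, Bounds on the minimal energy of translation invariant $N$-polaron systems, Comm. Math. Phys. 297 (2010), 283--297.
\bibitem{JJ} S. Jansen and P. Jung, Wigner crystallization in the quantum 1D jellium at all densities, Comm. Math. Phys. 331 (2014), 1133--1154.
\bibitem{JM} R. Johnson and J. Moser, The rotation number for almost periodic potentials, Comm. Math. Phys. 84 (1982), 403--438.
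\bibitem{KL} T. Kennedy and E. H. Lieb, Proof of the Peierls instability in one dimension, Phys. Rev. Lett. 59 (1987), 1309--1312.
\bibitem{KS} R. Killip and B. Simon, Sum rules and spectral measures of Schr\"odinger operators with $L^2$ potentials, Ann. of Math. 170 (2009), 739--782.
\bibitem{LM} A. Leizarowitz and V. J. Mizel, One dimensional infinite-horizon variational problems arising in continuum mechanics, Arch. Ration. Mech. Anal. 106 (1989), 161--194.
\bibitem{LSY} E. H. Lieb, J. P. Solovej and J. Yngvason, Asymptotics of heavy atoms in high magnetic fields I, Comm. Pure Appl. Math. 47 (1994), 513--591.
\bibitem{Ma} V. A. Marchenko, Sturm--Liouville Operators and Applications, Birkh\"auser, 1986.
\bibitem{Ov} A. W. Overhauser, Exchange and correlation instabilities of simple metals, Phys. Rev. 167 (1968), 691--698.
\bibitem{Pe} R. E. Peierls, Quantum Theory of Solids, Clarendon Press, 1955.
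\bibitem{To} M. Toda, Waves in nonlinear lattice, Progr. Theoret. Phys. Suppl. 45 (1970), 174--200.
\bibitem{WZ} S. Wu and H. Zhang, Ground states of a transversely confined polaron: uniqueness and an explicit limiting profile, arXiv preprint, October 2026.
\end{thebibliography}

\end{document}
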